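# Budgeted Submodular Maximization in Nearly Linear Time with Polynomial Dependence on the Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Budgeted Submodular Maximization (BSM) one maximizes a non-negative monotone submodular function under a knapsack constraint. The best possible approximation ratio is $\alpha=1-1/e$. The only nearly linear time algorithm known to come within $\varepsilon$ of it, due to Ene & Nguyen, has a factor of $(1/\varepsilon)^{O(1/\varepsilon^4)}$ in its running time. With polynomial dependence on $1/\varepsilon$, nearly linear time was only known to give $1/2-\varepsilon$.

We show that the exponential dependence is unnecessary. For integer costs and budget $B$, a randomized algorithm achieves $\alpha-\varepsilon$ in time $\mathrm{poly}(1/\varepsilon)\cdot n\log^3(nB)$. Building on this, we obtain the exact ratio $\alpha$ in time $O(n^{2-\kappa}\log^3(nB))$ for an absolute constant $\kappa>0$. The previous bound for the exact ratio was $O(n^4)$.

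## 1 Introduction

Submodular maximization is routinely applied to ground sets for which even quadratic time is too slow. Much work has therefore gone into reaching the optimal approximation ratio in nearly linear time. For a cardinality constraint the optimal ratio is $\alpha=1-1/e$ [13, 14], and $\alpha-\varepsilon$ can be reached with $n\cdot\mathrm{poly}(1/\varepsilon,\log n)$ queries [2, 11, 12]. Terao [17] recently obtained such a query bound for every matroid. We study the other basic constraint, a knapsack, and refer to the problem as BSM.

Extending work of Khuller, Moss & Naor [9], Sviridenko [16] achieved the ratio $\alpha$ for BSM in $O(n^5)$ time by guessing three elements of an optimal solution. Feldman, Nutov & Shoham [6], and independently Kulik, Schwartz & Shachnai [10], showed that two guesses suffice. This gives $\alpha$ in $O(n^4)$ time and $\alpha-\varepsilon$ in $\tilde O(n^3/\varepsilon)$ time. With one guess, [6] obtained $0.6174-\varepsilon$ in $\tilde O(n^2/\varepsilon)$ time. Without guesses, the better of the greedy solution and the best singleton has ratio about $0.42944$ [3]. The algorithm of Yaroslavtsev, Zhou & Avdiukhin [18] has ratio $1/2$, and Li et al. [11] obtained $1/2-\varepsilon$ in linear time.

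Ene & Nguyen [5] achieved $\alpha-\varepsilon$ in time $(1/\varepsilon)^{O(1/\varepsilon^4)}n\log^2n$ by guessing marginal values instead of elements. Hence, every known way of approaching $\alpha$ pays either a polynomial factor in $n$ or an exponential factor in $1/\varepsilon$. This tradeoff motivated [6] and [18]. Our main result removes it.

**Theorem 1.** *There are an absolute constant $C$ and a randomized algorithm with the following guarantee. Given $\varepsilon\in(0,1/2)$ and an instance of BSM with integer costs and integer budget $B$, it runs in $O(\varepsilon^{-C}n\log^3(nB))$ time and returns an $(\alpha-\varepsilon)$-approximation with probability at least $2/3$.*

The dependence on $n$ is optimal up to logarithmic factors [11]. Since the dependence on the error is polynomial, we can also afford an error that is polynomially small in $n$. Together with a faster greedy algorithm for the remaining instances, this gives the exact ratio in subquadratic time.

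**Theorem 2.** *There are an absolute constant $\kappa>0$ and a randomized algorithm that, on the same instances, runs in $O(n^{2-\kappa}\log^3(nB))$ time and returns an $\alpha$-approximation with probability at least $2/3$.*

Both algorithms always return feasible sets, so repetition amplifies the success probability. They do query infeasible sets. The constants $C$ and $\kappa$ come from a compactness argument. We have not computed them, and we do not claim that the algorithms are practical.

The main step of our algorithm is a dynamic program that stores the cheapest set found for each value. Such a table can follow any sequence of optimal elements, with repetitions, replacing each by something no more expensive and essentially as useful. The analysis makes it follow a random sequence.

Let $c_i$ be the costs of the optimal elements, scaled to sum to $1$, and let $\sigma=\sum_ic_i^2$. Measure progress by $L=-\ln(1-f/f(OPT))$, so that the goal is $L\ge1$. Because the steps are discrete, $L$ gains about $\sigma/2$ more than the budget spent. This is the effect that makes $1-(1-1/k)^k$ exceed $\alpha$. On the other hand, some budget is left unused. If the costs are varied, the last few steps can be chosen to waste less than $\sigma/2$. If they are close to multiples of a common unit, the expected waste can reach $\sigma/2$, and it depends on arbitrarily fine digits of the costs. In this case we keep some choices fractional, and round them so that the total cost tends to land just below the budget.

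Several ingredients come from earlier work. Dynamic programming over values is classical for linear objectives [8]. Taking the cheapest element with a guessed marginal value appears in [2, 5]. We use pipage rounding [1, 4], the sorted grouping of Shmoys & Tardos [15], thresholding [2] and random sampling of candidates [12]. Poisson clocks were used for matroid constraints by Ganz Rozenman et al. [7]. Here they appear only in the analysis.

**Paper Structure.** Section 2 gives the notation, the algorithm Search and its basic properties. Section 3 proves Theorem 1, and Section 4 proves Theorem 2.

## 2 Notation and Pseudocode of the Algorithm

### Definitions

An instance consists of a ground set $V$ of size $n$, a non-negative monotone submodular function $f$, and integer costs between $1$ and $B$. We divide by $B$, so that $c(v)\in[1/B,1]$ and the budget is $1$. We write $f(X\mid S)=f(X\cup S)-f(S)$. Subtracting a constant, we assume $f(\varnothing)=0$. As usual, a value query counts as one step. Queried sets are specified as unions of stored sets.

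A number $\Gamma$ with $\Gamma\le f(OPT)\le8\Gamma$ can be computed in $O(n)$ time [11]. We use it to try targets $\tau$. For a target $0<\tau\le f(OPT)$ we replace $f$ by $\min\{f/\tau,1\}$. Thus, **from now on $f\le1=f(OPT)$**. The precision parameter $\eta$ is small, and $1/\eta$ is an integer.

A **state** $x$ is a list of pairs $(X,\pi)$ with $X\subseteq V$ and $\pi\in(0,1]$. Let $R(x)$ be the union of the listed sets, each taken independently with its probability $\pi$. Define
$$r(x)=1-\mathbb E f(R(x)),\qquad L(x)=-\ln r(x),\qquad c(x)=\sum\pi\, c(X).$$
A listed set is **pending** if $\pi<1$. To **decide** it is to delete it or to keep it with probability $1$. A state without pending sets is a **solution**, and it is feasible if $c(x)\le1$. A state **extends** $x$ if it is obtained by appending sets to $x$. We need the following form of pipage rounding [1, 4].

**Fact 3.** *Give positive sizes to some pending sets of a state. These sets can be decided at random so that each is kept with its probability, $r$ does not increase in expectation, and the total size kept exceeds its mean by at most the largest size. If their probabilities sum to at most $1$, they can be decided so that the first two properties hold and at most one set is kept.*

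*Proof.* Move two probabilities in opposite directions, preserving the expected total size, until one of the two sets is decided. Choose between the two directions so that the move has mean zero. By submodularity, $r$ is concave along this line. Repeat, and decide the last set by a coin flip. For the second statement use equal sizes. ∎

The next definitions are used only in the analysis. Write $OPT=\{o_1,o_2,\dots\}$. The **charge** of $o_j$ is $c(o_j)/c(OPT)\ge c(o_j)$, and its **weight** at $x$ is $\mathbb E f(o_j\mid R(x)\cup\{o_1,\dots,o_{j-1}\})$. Call $o_j$ **dust** if its charge and its weight at the empty state are both at most $\eta^2$. Every other element of $OPT$ is an **item**. The dust, if there is any, forms $1/\eta$ further items, each with an $\eta$ fraction of its total charge and total weight.

There are $O(\eta^{-2})$ items. Their charges $c_i$ and weights $w_i(x)$ satisfy
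$$\sum_ic_i=1,\qquad\sum_iw_i(x)=r(x),\qquad w_i(x')\le w_i(x)\ \text{ if $x'$ extends $x$}.\tag{1}$$
The **share** of item $i$ is $y_i(x)=w_i(x)/r(x)$, so the shares sum to $1$. Let
$$\sigma=\sum_ic_i^2,\qquad\sigma'=\sum_ic_iw_i(\varnothing).$$
Note that $\sigma'\le\max_ic_i\le\sqrt\sigma$.

The next lemma provides substitutes for the items. Its proof is in Appendix A.

**Lemma 4.** *Given a state $x$ with $\mathrm{poly}(1/\eta)$ sets, one can compute a **menu** of $O(\eta^{-3})$ sets of cost at most $1$ with the following property. For every item $i$ it contains a set $X$ with $c(X)\le c_i$ and $\mathbb Ef(X\mid R(x))\ge w_i(x)-\xi_i$. The errors $\xi_i$ do not depend on $x$, and $\sum_i\xi_i=O(\eta)$. The time is $\mathrm{poly}(1/\eta)\,n\log^2(nB)$, and the failure probability is at most $e^{-1/\eta}$.*

### Pseudocode of the Algorithm

Whenever the algorithm forms a state $x$, it estimates $1-r(x)$ within $\eta^4$ by sampling. The **level** of $x$ is this estimate rounded down to a multiple of $\eta^4$. A **label** is a pair $(z,\rho)$, where $z\in[0,1/\eta]$ is an integer and $\rho\in[-\Delta,\Delta]$ is a multiple of $\eta^3\Delta$. It stands for the cost $zu+\rho$, where $u$ is a unit unknown to the algorithm.

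**Algorithm 1: Search$(m,\eta,P,\Delta)$.** Build a tree of states of depth $m$, rooted at the empty state, and return its best feasible solution. The children of a state $x$ are produced by six operations.

1. **Extend.** Keep a table with one cell per level, and put $x$ in its cell. Visit the cells in increasing order. For the state $x'$ in the current cell and every $X$ in its menu, append $(X,1)$ to $x'$. If the result has a higher level, store it in its cell, unless that cell holds a cheaper state. Every stored state is a child.
2. **Hold.** For every $X$ in the menu of $x$, append $(X,1/P)$ to $x$.
3. **Decide.** If $x$ has at most $m$ pending sets, decide any subset of them in every possible way.
4. **Freeze.** Start with the table $\{x\}$, and build $\eta^{-4}$ further tables. To build the next table, append to each state of the current one a set from its menu, with probability $1/P$ and a label, in every possible way.
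   - The *signature* of the result consists of its level and of $\sum z$, $\sum z^2$, $\max z$ and $\sum\rho$ over the sets appended in this call.
   - Its *unit* is the least $u\ge0$ such that all these sets obey $c(X)\le zu+\rho$, or $\infty$ if there is no such $u$.

   For each signature keep one state of smallest unit. Every state in every table is a child.
5. **Stratify.** Pad the labeled pending sets with empty sets labeled $(0,0)$ until their number is divisible by $P$. Sort them by $\rho$, and cut them into consecutive groups of $P$. Group by group, keep one uniformly random set and delete the others. Stop early once $\sum\pi z$ has moved by more than $T$ from its initial value. For each integer $T\le1/\eta$, take $\eta^{-20}$ independent outcomes as children.
6. **Round.** Decide all pending sets by Fact 3, with costs as sizes. Take $\eta^{-20}$ independent outcomes as children.

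We always have $P\le m\le1/\eta$. Call the tree **accurate** if all menus and estimates are as promised, and all batches of outcomes are representative. The last condition means that the batch averages of $r$, of the cost, of $\sum\pi z$, of $\sum\pi\rho$ and of the indicator of an early stop are within $\eta$ of their expectations.

For constant $m$ the tree has $\mathrm{poly}(1/\eta)$ states, each with $O(\eta^{-5})$ sets. Therefore, it is built in $\mathrm{poly}(1/\eta)\,n\log^2(nB)$ time. By Hoeffding's inequality it is accurate with probability at least $0.9$ when $\eta$ is small enough. Below we consider only accurate trees.

### Basic Analysis

The analysis walks down the tree. It maintains a state $x$ and a **charge** $t\ge c(x)$. The **remaining budget** is $b=1-t$, and the **surplus** is $Z=L(x)-t$. The walk advances by **picking** items.

**Lemma 5.** *After increasing each $\xi_i$ by $O(\eta^3)$, any item $i$ can be picked in any of the following ways, moving from $x$ to a state $x'$ with $r(x')\le r(x)-\pi(w_i(x)-\xi_i)$.*

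*(a) With $\pi=1$ and $c(x')\le c(x)+c_i$. Any number of consecutive picks of this kind fit in one call of Extend.*

*(b) With $\pi=1/P$, by a Hold that appends a set of cost at most $c_i$.*

*(c) With $\pi=1/P$, given labels with $c_i\le z_iu+\rho_i$ for a common $u$. Up to $\eta^{-4}$ consecutive picks of this kind fit in one call of Freeze. The appended sets have the same $\sum z$, $\sum z^2$, $\max z$ and $\sum\rho$ as the picked items, and each obeys $c(X)\le zu+\rho$.*

*Proof.* Append the menu set promised for $i$. This proves (b). In (a), move to the state stored for the resulting level, or stay at $x$ if the level did not rise. In (c), move to the state stored for the resulting signature. Its unit is at most $u$ by induction. Each replacement changes $r$ by $O(\eta^4)=O(\eta^3/P)$. ∎

A pick adds $\pi c_i$ to $t$ in (a) and (b), and $\pi(z_iu+\rho_i)$ in (c). The new state extends the state at which the current call began, but it need not extend $x$. If $r(x)\ge1/3$, then with $\tilde y_i=y_i(x)-3\xi_i$ we have
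$$L(x')-L(x)\ge-\ln(1-\pi\tilde y_i)\ge\pi\tilde y_i.\tag{2}$$

**Lemma 6.** *If the tree has a solution at depth less than $m$ with charge $t\le1$ and surplus $Z$, then it has a feasible solution with $L\ge\min\{1+\eta,\ 1+Z-3\sigma'-O(\eta)\}$.*

*Proof.* While $L<1+\eta$ we have $r\ge1/3$, so $y_i\le3w_i(\varnothing)$. Let
$$\psi(b)=3\sum_{c_i>b}w_i(\varnothing)+3\sum_i\xi_i.$$
The values $\tilde y_i$ of the items with $c_i\le b$ sum to at least $1-\psi(b)$. As long as $\psi(b)<1$, one of these items has $\tilde y_i\ge(1-\psi(b))c_i$, and we pick it with $\pi=1$. We stop when $\psi(b)\ge1$. Since $\psi$ is non-increasing, the surplus lost and the budget left unused sum to at most $\int_0^1\psi=3\sigma'+O(\eta)$. ∎

## 3 Analyzing Search (Theorem 1)

Lemma 6 is enough when $\sigma$ is tiny. The next proposition covers all other instances.

**Proposition 7.** *There is an absolute constant $m$ with the following property. For every $\eta\le1/m$ and every instance with $\sigma\ge\sqrt\eta$, there are an even $P\le m$ and a power of two $\Delta\in[\eta^2/B,1]$ for which every accurate tree has a feasible solution with $L\ge1+\eta$.*

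*Proof of Theorem 1.* Take $\eta=\Theta(\varepsilon^4)$ with a small enough constant. Run Search for all $O(\log(B/\eta))$ pairs $(P,\Delta)$, and for $O(1/\eta)$ targets, one of which lies between $(1-\eta/10)f(OPT)$ and $f(OPT)$. Return the best set found. For this target, if $\sigma\ge\sqrt\eta$, apply Proposition 7. Otherwise, Lemma 6 at the root gives $L\ge1-O(\eta^{1/4})$. In both cases only one tree needs to be accurate. ∎

We prove Proposition 7 by contradiction. Suppose that every $m$ has a counterexample, and let $m\to\infty$. All asymptotic notation refers to this sequence, and "w.h.p." means with probability $1-o(1)$. We pass to subsequences freely. A parameter grows **slowly** if it tends to infinity so slowly that each function of it used below, multiplied by each previously fixed null sequence, tends to $0$.

We will choose $P$ and $\Delta$ from the items alone. For this choice there is an accurate tree in which
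$$\text{every feasible solution has }L<1+\eta.\tag{$*$}$$
All our walks have depth $o(m)$. Note that $\eta\le\sigma^2$.

### 3.1 A Large Item

**Lemma 8.** $\max_ic_i\to0$.

*Proof.* Otherwise, we may assume that the largest charge is $c_1=\Omega(1)$. Let $P$ grow slowly. Let $A$ consist of item $1$ and the items with $w_i(\varnothing)\ge P^{-2}$, and let $d$ be the total charge outside $A$.

We make $P$ rounds. A round starts at a state $x$ and picks each item of $A$ by Hold, reaching a state $x'$. With $w_A=\sum_{i\in A}w_i(x')$, we have $r(x)-r(x')\ge(w_A-O(\eta))/P$. Then, in one call of Extend, the round repeatedly picks the item outside $A$ that maximizes $(w_i-\xi_i)/c_i$. It stops at a state $x''$ when the next pick would make the charge of this call exceed $d/P$, or at once if $d=0$.

By (1), throughout this call the values $w_i-\xi_i$ outside $A$ sum to at least $G=r(x'')-w_A-O(\eta)$. The item that was refused has weight below $P^{-2}$. Hence $r(x')-r(x'')\ge G/P-P^{-2}$, which is trivial if $G\le0$. Adding the two bounds gives
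$$(1+1/P)\,r(x'')\le r(x)+P^{-2}+O(\eta/P).$$
After $P$ rounds, $r\le1/e+o(1)$.

Each item of $A$ now has exactly $P$ pending sets. By Fact 3 we can keep one set for each item of $A\setminus\{1\}$ without increasing $r$. Let $F(j)$ be the expected value of $f$ if we then keep $j$ random sets of item $1$. The function $F$ is non-decreasing and concave, with values in $[0,1]$. For $N\sim\mathrm{Bin}(P,1/P)$ we have $\mathbb EF(N)\ge\alpha-o(1)$, while $(*)$ gives $F(1)\le\alpha+o(1)$.

Let $s=F(1)-F(0)$. Then $F(j)\le F(1)+(j-1)s$ for all $j$, with a gap of at least $1$ at $j=\lceil2/s\rceil+1$. If $s=\Omega(1)$, this gives $\mathbb EF(N)\le F(1)-\Omega(1)$, a contradiction. So $s\to0$, and some solution $S$ in the tree has charge $1-c_1$ and $L(S)\ge1-o(1)$.

From $S$, pick the item maximizing $\tilde y_i/c_i$ for as long as it fits. This ratio is at least $1-o(1)$. If these picks have total charge at least $c_1/2$, they contradict $(*)$. Otherwise, the item that does not fit has charge above $c_1/2$ and weight $\Omega(1)$ at a state extending $S$. By (1) it has weight $\Omega(1)$ at $S$. Picking it directly from $S$ is feasible and contradicts $(*)$. ∎

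### 3.2 A Random Walk in the Tree

From now on $\sigma\to0$, so $\eta=o(\sigma)$. Call a state **safe** if $c(x)$ plus the largest cost of a pending set is at most $1$. Every safe state on a walk obeys
$$Z\le3\sigma'+O(\eta).\tag{3}$$
For solutions this follows from Lemma 6 and $(*)$. For another safe state, the children produced by Round are feasible solutions. Their average $r$ is at most $r(x)+\eta$ and their average cost is at most $c(x)+\eta$, so Jensen's inequality gives (3). In particular, safe states have $r\ge1/3$.

Since a large surplus is impossible, the shares must be close to the charges.

**Lemma 9.** *Let $\sigma'+\eta\le\zeta=o(1)$. If a solution $S$ on a walk has surplus at least $-\zeta$ and remaining budget at least $\sqrt\zeta+\sqrt\sigma$, then*
$$\max_i\,(y_i(S)-c_i)=O(\zeta),\qquad\sum_i(y_i(S)-c_i)_+=O(\sqrt\zeta).$$
*Moreover, $\sigma'=O(\sigma)$.*

*Proof.* The first bound follows from (2) and (3) by picking $i$.

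For the second, let $D$ be the sum and $A=\{i:y_i(S)>c_i\}$. In one call of Extend, pick the item of $A$ maximizing $\tilde y_i/c_i$ until the added charge reaches $\sqrt\zeta$. Before each pick, (3) shows that $r$ has dropped from $r(S)$ by a factor of at most $1+O(\sqrt\zeta)$. By (1), the shares outside $A$ have grown by $O(\sqrt\zeta)$ in total. So the shares in $A$ still exceed the charges in $A$ by $D-O(\sqrt\zeta)$. If this is positive, the surplus rises by at least $\sqrt\zeta\,(D-O(\sqrt\zeta))$. Now (3) gives $D=O(\sqrt\zeta)$.

Finally, take $S=\varnothing$ and $\zeta=\sigma'+\eta$. The items with $w_i(\varnothing)>2c_i$ have weight $O(\zeta)$ each, and total charge $O(\sqrt\zeta)$. Thus $\sigma'\le2\sigma+O(\zeta^{3/2})$, which implies $\sigma'=O(\sigma)$. ∎

We now define a random walk in continuous time. Fix a null sequence $\beta\ge\sigma^{1/4}$. Let $J$ grow slowly, and set
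$$P=2J^4,\qquad H=J^6,\qquad M=3^H.$$
Each item has a Poisson clock and is picked when the clock rings. At every moment it is in one of three modes.

- An **open** item has rate $e^{-c_i}$ and is picked with $\pi=1$.
- A **held** item has rate $P$ and is picked by Hold. At most $2J$ items are held, from time $0$ until they are **settled**. To settle an item is to decide its pending sets by applications of Fact 3, charging $c_i$ for each set kept. The outcome is a child produced by Decide. The item then becomes open.
- A **frozen** item has rate $P$ and is picked by Freeze, with a label such that $c_i\le z_iu+\rho_i\le c_i+\eta^3$. There is at most one freezing period. It ends with a move to a random outcome of Stratify, where each set kept is charged $zu+\rho$. The frozen items then become open.

An item is **blocked** while $c_i>b/M$, and its rings are then ignored. The walk **ends** when $b\le M^4\sigma$.

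We may also **abandon** the walk at any stopping time. We always do so at time $2$, after $H$ held picks, after $\eta^{-4}$ frozen picks, after an open pick during freezing, and after an early stop of Stratify. Thus, the walk has depth $O(H)$.

A **plan** specifies the modes and the roundings. It is **admissible** if:

- the walk is abandoned with probability $o(1)$;
- all its states are safe and have $t\le1$;
- $b$ first drops below $\beta$ through a pick outside the freezing period;
- no set is pending when the walk ends.

**Observation 10.** *Only items with $c_i>M^3\sigma$ are ever blocked, and their total charge is at most $M^{-3}$. Item $i$ is blocked for expected time $O(Mc_i)$, and w.h.p. no ring is ignored. Between roundings, $t$ has drift $1\pm O(M^{-3})$ and variance rate $O(\sigma)$.*

*Proof.* The first claim holds because $b>M^4\sigma$ until the end and $\sum_ic_i^2=\sigma$. The last claim follows by summing over the clocks. Roundings preserve the expectation of $t$ up to $O(\eta)$. Hence, once $b<Mc_i$, the expected remaining time is $O(Mc_i)$. The expected number of ignored rings is therefore $O(P/M^2)=o(1)$. ∎

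By Kolmogorov's inequality, if $b\gg\sigma$, then w.h.p. it takes time $(1+o(1))\ell$ for $b$ to drop by $\ell=\Theta(b)$. Similarly, any moment with $b=o(1/J)$ occurs w.h.p. at time $1+o(1/J)$. In our plans, roundings change $t$ by only $o(1/J)$.

When the walk ends we apply a **finish**. It uses a bounded number of classes of items, each of total charge $\Omega(1)$, and it names classes one after another. It has **waste** $W$ if, whichever item is picked from each named class, the final charge lies in $[1-W,1]$. We set $W=0$ for abandoned walks. The next lemma is the inequality we will contradict.

**Lemma 11.** *For every admissible plan and finish,*
$$\mathbb EW\ \ge\ \frac12\,\mathbb E\int\sum_{i\text{ open, unblocked}}c_i^2\ -\ o(\sigma),$$
*where the integral is over the duration of the walk.*

*Proof.* We first bound the drift of $Z$. By (2) and the inequality $-\ln v\ge1-v$, an unblocked open item contributes at least
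$$e^{-c_i}\bigl(-\ln(1-\tilde y_i)-c_i\bigr)\ \ge\ e^{-c_i}-1+\tilde y_i\ =\ \tilde y_i-c_i+\left(\tfrac12-o(1)\right)c_i^2.\tag{4}$$
An unblocked held or frozen item contributes at least $\tilde y_i-c_i-\eta^3$. Since $\sum_i(y_i-c_i)=0$, the drift is at least
$$\frac12\sum_{i\text{ open, unblocked}}c_i^2-\sum_{i\text{ blocked}}(y_i-c_i)_+-o(\sigma).\tag{5}$$
By Fact 3 and Jensen's inequality, the roundings decrease $\mathbb EZ$ by $O(\eta)$ in total. Also, $Z\le O(\sigma)$ at all times by (3).

Let $x$ be the state at which $b$ first drops below $\beta$. Nothing has been blocked so far, so the expected surplus up to this moment is at least $-o(\sigma)$. By Markov's inequality, $x$ has surplus at least $-H\sigma$ w.h.p., and we abandon the walk otherwise.

The state $x$ has at most $H$ pending sets. Deciding them independently gives feasible solutions of the tree, each with surplus at most $O(\sigma)$. Their expected surplus is at least $-H\sigma$. With probability at least $2^{-H}$ all the pending sets are deleted. The resulting solution $S_0$ therefore has surplus at least $-4^H\sigma$, and its remaining budget is $\Theta(\beta)$. Lemma 9 applies to it with $\zeta=4^H\sigma$.

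Start a new call at $x$, so that all later states extend $S_0$. These states are safe, so their $r$ is smaller than $r(S_0)$ by a factor of at most $1+O(\beta)$. By (1) they obey
$$y_i-c_i\le O(\beta c_i+4^H\sigma),\qquad\sum_i|y_i-c_i|=O(\beta).\tag{6}$$
By Observation 10, the expected integral of the second sum in (5) is at most
$$\sum_{c_i>M^3\sigma}O(Mc_i)\,(\beta c_i+4^H\sigma)=O(M\beta\sigma+4^H\sigma/M^2)=o(\sigma).$$
By optional stopping, the expected final surplus is at least the right side of the lemma.

It remains to bound the final surplus from above. Abandoned walks contribute $o(\sigma)$. Otherwise, run the finish. By (6), each named class has an item with $\tilde y_i\ge(1-O(\beta))c_i$. We obtain a feasible solution with $L\ge1+Z-W-O(\beta M^4\sigma)$. Now $(*)$ gives $Z\le W+o(\sigma)$. ∎

### 3.3 Charges Far from a Lattice

Let $\nu_m$ be the probability measure that puts mass $c_i$ at $c_i/\sigma$. Its mean is $1$, so we may assume that it converges weakly to a probability measure $\nu$ of mean at most $1$. Let $p\le1$ be the smallest point in the support of $\nu$. Each neighborhood of a support point defines a class of items of total charge $\Omega(1)$.

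Consider the plan with $\beta=\sigma^{1/4}$ in which all items are always open. Lemma 11 gives $\mathbb EW\ge(1/2-o(1))\sigma$.

If $p<1/2$, fix $p'\in(p,1/2)$. Finishing with items of charge at most $p'\sigma$ wastes at most $p'\sigma$, a contradiction.

Suppose next that $p\ge1/2$ and some support point $q$ is not a multiple of $p$. Then $\nu$ is not a point mass, so $p<1$. For some integer $\ell$, the points $0,q,\dots,\ell q$ leave gaps of at most $p/2$ modulo $p$. Use the classes of items with $c_i/\sigma$ within $\epsilon'$ of $p$ and of $q$. With the first class, bring $b/\sigma$ into $[\ell q+1,\ell q+3]$. A bounded number of further picks then leaves a waste of at most $(p/2+O(\epsilon'))\sigma$. For a small constant $\epsilon'$ this is again a contradiction.

### 3.4 Charges Close to a Lattice

In the remaining case, $p\ge1/2$ and $\nu$ is supported on $\{p,2p,\dots\}$. Held items let us adjust the total charge, as follows.

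**Lemma 12.** *Suppose that some held items are settled when $b=o(1/J)$. Fix an ordered list of $J_0\to\infty$ of them and an integer $\ell$ with $\ell^2=o(J_0)$. They can be settled so that, w.h.p., each item $i$ keeps $1+s_i$ sets, where $s_i\in\{-1,0,1\}$ on the list and $s_i=0$ off it. Moreover, the partial sums of $s_i$ along the list reach $\ell$, and all later $s_i$ are zero.*

*Proof.* The time is $1+o(1/J)$ and $P=2J^4$. So the numbers $n_i$ of pending sets satisfy $\sum_i|n_i/P-1|=o(1)$ w.h.p. Up to an event of probability $o(1)$, we may therefore treat each item as having exactly $P$ sets. Any extra sets are decided independently.

Applying Fact 3 to the $P$ sets of an item keeps exactly one. Applying it to two halves separately keeps $0$, $1$ or $2$ with probabilities $1/4$, $1/2$, $1/4$. Use the second rule along the list until the partial sum equals $\ell$, and the first rule everywhere else. A lazy simple random walk hits $\ell$ within $J_0$ steps w.h.p. ∎

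**The unit.** The functions
$$\omega\mapsto\sigma\sum_i\sin(\omega c_i/\sigma)=\int\frac{\sin\omega s}{s}\,d\nu_m(s)$$
converge pointwise to the same integral against $\nu$. The limit vanishes at $4\pi/p$ and has derivative $1$ there. So these functions have roots tending to $4\pi/p$. In other words, there is $u_1=(1+o(1))p\sigma$ with $\sum_i\sin(4\pi c_i/u_1)=0$.

Let $u_2=u_1/2$. For $g\in\{1,2\}$ write $c_i=(z_i+\theta_i)u_g$, with $z_i$ an integer and $|\theta_i|\le1/2$, and let $Q_g=\sum_i\theta_i^2$. Then $z_iu_g\le2c_i$ and $Q_2\le4Q_1$. Furthermore,
$$\sigma Q_g\to0,\qquad\sum_i\theta_i=O\Bigl(\sum_i|\theta_i|^3\Bigr).\tag{7}$$
The first claim holds because $\sigma Q_g=\int s^{-1}\,\mathrm{dist}(s\sigma/u_g,\mathbb Z)^2\,d\nu_m(s)$. These integrands are bounded and converge locally uniformly to a continuous function that vanishes on the support of $\nu$. The second claim holds because $\sum_i\sin(4\pi\theta_i/g)=0$.

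For each $g$ we may assume that one of the following holds.

- **Case A:** $Q_g=O(1)$.
- **Case B:** $Q_g\to\infty$ and $\sum_i|\theta_i|^3=o(Q_g)$.
- **Case C:** $Q_g\to\infty$ and $\sum_i|\theta_i|^3=\Omega(Q_g)$.

In Case C there are $\Omega(Q_g)$ items with $|\theta_i|=\Omega(1)$. Half of them have $c_i=O(\sqrt{\sigma/Q_g})=o(1/Q_g)$. By compactness, an unboundedly growing family of these cheap items has $\theta_i\to\theta^*$ uniformly, for some $\theta^*\ne0$. We call them **steering items**.

We use $g=1$, unless it gives Case C with $|\theta^*|=1/2$. In that event we use $g=2$, and the steering items found for $g=1$ are called **parity items**. Relative to $u_2$ they have odd $z_i$ and $\theta_i\to0$. From now on $u=u_g$, $Q=Q_g$, and the case is the one that holds for the chosen $g$.

In Case A we set aside the items farthest from the lattice and adjust the unit.

**Lemma 13.** *In Case A there are a set $A$ of $J$ items and a unit $u=(1+o(1))u_g$ with the following properties. After redefining $\theta_i=c_i/u-z_i$, we have $\sum_{i\notin A}\theta_i=0$ and $\sum_i\theta_i^2=O(1)$. Every $j\in A$ has $|\theta_j|\ge\frac12\max_{i\notin A}|\theta_i|$.*

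*Proof.* For a set $A$, let $u=\sum_{i\notin A}c_i\big/\sum_{i\notin A}z_i$ and $\rho_i=c_i-z_iu$. The residues $\rho_i$ outside $A$ sum to zero. For $A=\varnothing$, (7) gives $\rho_i=u_g(\theta_i+O(c_i))$, so $\|\rho\|_2=O(u_g)$.

Now repeat $J$ times: move into $A$ the item $j\notin A$ with the largest $|\rho_j|$. This changes each $\rho_i$ by $O(c_i|\rho_j|)$, so it changes the vector $\rho$ by $O(\sqrt\sigma|\rho_j|)$ in norm. Since $J\sqrt\sigma\to0$, all changes from the moment $j$ is moved have total norm $o(|\rho_j|)$. The lemma follows. ∎

**Parameters.** Each plan makes its main correction when $b$ reaches a value $b_1$. The number $a$ is the scale of the relevant fluctuations, in units of $u$.

- In Case A, let $\beta=\sigma^{1/4}$ and $b_1=4\beta$. We hold the items of $A$ and call the others **regular**. Let $\bar\theta=\max_{i\notin A}|\theta_i|$ and $a^2=\sum_{i\notin A}\theta_i^2$.
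- In Cases B and C, let $\beta=\sigma^{1/4}+Q^{-1/2}$, $b_1=1/(JQ)$ and $a=1$.
- In Case B, call $i$ regular if $|\theta_i|\le\bar\theta$. Here $\bar\theta\ge\sqrt\eta$ tends to $0$ slowly enough that all parity items are regular and only $o(Q)$ items are not. By (7), the regular items have $\sum\theta_i=o(Q)$ and $\sum\theta_i^2=(1-o(1))Q$.
- In Case C, we hold $J$ steering items. Let $\bar\theta=o(1)$ bound $|\theta_i|$ on the parity items.

If $g=2$, we also hold $J'\le J$ parity items, outside $A$ in Case A. They are settled when $b$ reaches $b_2=\min\{\beta/4,\,1/(16JQ_1)\}\le b_1/4$. The slowly growing parameter $J'$ is chosen last. All other held items are settled at $b_1$.

We have $b_1,b_2\gg M^4\sigma$. Every held item obeys $MHc_i=o(b)$ until it is settled. So held items are never blocked, and they never make a state unsafe.

Outside the freezing period, the open unblocked items carry charge $1-o(1)$, and so their $\sum c_i^2$ is at least $(1-o(1))u_1$. If $\Lambda$ is the expected length of the freezing period, Lemma 11 gives
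$$\mathbb EW\ge\left(\tfrac{1-\Lambda}2-o(1)\right)u_1.\tag{8}$$

Let $\hat b$ be the remaining budget computed as though each unsettled held item were charged exactly $c_i$. The **phase** is the fractional part of $\hat b/u$. An open pick of $i$ changes it by $-\theta_i$ modulo $1$, and held picks do not change it. Let $\varphi$ be the phase after the roundings at $b_1$. The next lemma shows that $\varphi$ determines the waste.

**Lemma 14.** *Suppose that $\varphi$ exceeds any prescribed quantity of the form $o(a)+O(J'\bar\theta)$ w.h.p., or that $a=0$. Then w.h.p. there is a finish with $W\le(\varphi+o(1))u$.*

*Proof.* Write $\hat b/u=N+\varphi$ with $N$ an integer. When an item $i$ is charged, subtract $z_i$ from the first term and $\theta_i$ from the second.

After $b_1$, the walk lasts for time $O(b_1)$ w.h.p. In Case A, no item of $A$ is picked in this time w.h.p. The other items move the second term with variance rate at most $a^2$ and drift $O(\sqrt\sigma a+J'\bar\theta)$. In Cases B and C, the variance rate and the drift are $O(Q)$ by (7). In all cases the second term moves by $o(a)+O(J'\bar\theta)$.

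If $g=2$, settle the parity items by Lemma 12, choosing $\ell\in\{0,1\}$ to make $N$ even. This moves the second term by at most $J'\bar\theta$. At most $16Q_1$ items have odd $z_i$, so w.h.p. none of them is picked after $b_2$. Thus $g$ divides $N$ when the walk ends.

Since $\nu$ has an atom at $p$, there are $\Theta(1/\sigma)$ items with $z_i=g$. A constant fraction of them have $|\theta_i|=O(\sqrt\sigma a)$ in Case A, and $|\theta_i|=O(\sqrt{\sigma Q})$ in the other cases. Finish with $N/g=O(M^4)$ picks from this class. They move the second term by $o(a)$. By the assumption on $\varphi$, that term stays non-negative. If $a=0$, all these movements are exactly zero. ∎

Whenever an event claimed to hold w.h.p. fails, we abandon the walk. We now contradict (8) in each case.

**Case C.** A bounded number of multiples of $\theta^*$ leave gaps of at most $1/2$ modulo $1$. If $g=1$, then $|\theta^*|\ne1/2$, and the gaps can be made at most $1/3$. Settling the steering items by Lemma 12 changes the phase by $-\ell\theta^*+o(1)$. We can therefore ensure $\varphi\in[0.01,0.35]$ if $g=1$, and $\varphi\in[0.01,0.52]$ if $g=2$. In both cases $W\le(0.35+o(1))u_1$, which contradicts (8) with $\Lambda=0$.

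**Case A with $a=O(\bar\theta)$.** The phase starts at $0$ by Lemma 13. If $a=0$, settle $A$ with $\ell=0$. Then $\varphi=0$, and we are done.

Otherwise, at $b_1$ the phase is within $O(J'\bar\theta)$ of an integer w.h.p., by Kolmogorov's inequality. Half of the items in $A$ have $|\theta_i|=O(J^{-1/2})$. List $\lfloor J^{1/4}\rfloor$ of these that have the same sign, in increasing order of $|\theta_i|$. Say that the sign is positive, the other case being symmetric.

Apply Lemma 12 with $\ell=-\lfloor J^{1/16}\rfloor$. Number the list $1,2,\dots$, put $\theta_0=0$, and let $S_j$ be the partial sums of the $s_i$. Since $S_j\ge\ell$ for all $j$, summation by parts gives
$$\sum_is_i\theta_i=\sum_j(\theta_j-\theta_{j-1})(\ell-S_{j-1})\le\ell\,\theta_1\le-|\ell|\,\bar\theta/2.$$
Also $|\sum_is_i\theta_i|=O(J^{-1/4})$. Taking $J'=o(|\ell|)$, we get $|\ell|\bar\theta/4\le\varphi=o(1)$ w.h.p. Lemma 14 gives $W=o(\sigma)$, which contradicts (8).

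**Case A with $\bar\theta=o(a)$, and Case B.** Let $h=1$ in Case A and $h=1/Q$ in Case B. Take $J'\bar\theta=o(a)$, and assume that $a$ converges.

First consider the plan without freezing, in which $A$ is settled with $\ell=0$. Rescale time by $h$ and phase by $a$. The regular items then move the phase by a compound Poisson process whose jumps and drift tend to $0$ and whose variance rate tends to $1$. By the functional central limit theorem, it converges to standard Brownian motion. Irregular items are held in Case A, and in Case B w.h.p. none is picked in a period of length $O(h)$. By Observation 10, passage times of $b$ may be replaced by fixed times.

In Case A, it follows that $\varphi$ is the fractional part of $a$ times an asymptotically standard normal variable. In Case B, the phase at any level $b=\delta h$, and also $\varphi$, is asymptotically uniform. To see this, apply the limit from level $Kh$ and let $K\to\infty$. By symmetry, in both cases
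$$\mathbb E\varphi=\tfrac12+o(1).$$
Moreover, $\varphi$ exceeds any prescribed $o(a)$ w.h.p.

This plan only matches (8). We improve it by freezing when the phase is favorable. Fix a constant $\delta>0$ with $2a\sqrt\delta+\delta\le0.005$. Let $E$ be the event that the phase lies in $[a\sqrt\delta,2a\sqrt\delta]$ when $b$ reaches $\delta h$. Then $\Pr[E]=\Omega(1)$.

Without freezing, the phase moves from this point to $b_1$ by $a\sqrt\delta\,G$, where $G$ is asymptotically standard normal and independent of $E$. If $-4<G<-2$, which has probability above $0.02$, the phase wraps around and $\varphi\ge1/2$. Hence $\mathbb E[\varphi\mid E]\ge0.01$ for this plan.

In the new plan, when $E$ occurs we freeze all regular items that are not held, until $b$ reaches $b_1$. Let $\Delta$ be a power of two in $[\bar\theta u,2\bar\theta u]$. The label of item $i$ consists of $z_i$ and of $\theta_iu$ rounded up to a multiple of $\eta^3\Delta$. At $b_1$ we apply Stratify with $T=\lfloor b_1/(4u)\rfloor$, and then settle as before.

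We check that this is admissible.

- *The range of $\Delta$.* We need $\Delta\ge\eta^2/B$, which is clear in Case B. In Case A, all charges are multiples of $\eta/B'$, where $B'\le B$ is the original cost of $OPT$. So the positive number $\bar\theta u$ is a multiple of $\eta/(B'\sum_{i\notin A}z_i)$, and $\sum_iz_i=O(1/\sigma)\le1/\eta$.
- *Safety.* Each labeled set costs at most $u\max z+\Delta$. This is $O(\sqrt\sigma)$ in Case A and $O(h/M+\sigma)$ in Case B, so it is $o(b_1)$. Stratify changes $\sum\pi\rho$ by at most $2\Delta$, because the groups are consecutive in sorted order. Hence $b\ge b_1/2$ throughout, and all states are safe.
- *Early stops.* The variance of $\sum\pi z$ in Stratify is at most $\sum z^2/P$. By Lemma 5(c), this has expectation $O(h\sigma/u^2)$. By Kolmogorov's inequality, an early stop has probability $O(h\sigma/b_1^2)+\eta=o(1)$.
- *The level $\beta$.* It is crossed after the freezing period in Case A, and before it in Case B.

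During freezing, $\sum\pi\rho$ accumulates drift $o(au)$ and variance $O(a^2u^2/P)$. After Stratify, $\sum\pi z$ is an integer, and $\sum\pi\rho$ has moved by at most $2\Delta=o(au)$. So the whole period changes the phase by $o(a)$ w.h.p. On $E$ we now have $a\sqrt\delta/2\le\varphi\le2a\sqrt\delta+o(1)$.

Lemma 14 applies, and since $u\le(1+o(1))u_1$ it gives
$$\mathbb EW\le\left(\tfrac12-\Pr[E]\,(0.01-2a\sqrt\delta)+o(1)\right)u_1.$$
On the other hand, $\Lambda\le\delta\Pr[E]+o(1)$. By the choice of $\delta$, this contradicts (8). The proof of Proposition 7, and hence of Theorem 1, is complete. ∎

## 4 Analyzing Two-Phase Greedy (Theorem 2)

We may assume that $n$ is large. Take $\eta=n^{-\kappa'}$, up to rounding, with $\kappa'>0$ so small that the runs of Search in the proof of Theorem 1 take $O(n^{3/2}\log^3(nB))$ time. If $\sigma\ge\sqrt\eta$, Proposition 7 gives the ratio $(1-e^{-1-\eta})(1-\eta/10)\ge\alpha$.

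For the remaining instances we redefine the items to be the elements of $OPT$, without pooling the dust. This increases $\sigma$ by at most $\eta^2$, so
$$1/n\le\sigma\le2\sqrt\eta.$$
The new $\sigma$ does not depend on the target. Asymptotic notation now refers to $n\to\infty$, and $b=1-c(S)$.

**Algorithm 2: Two-Phase Greedy$(\hat\sigma)$.** Let $\beta=\hat\sigma^{1/4}$, $\gamma=\hat\sigma^{0.8}$ and $\Psi(S)=L(S)-(1+0.47\hat\sigma)\,c(S)$. Start with $S=\varnothing$.

1. Draw a uniformly random $v\in V$. Add it to $S$ if $c(v)\le\sqrt{\hat\sigma}$ and this increases $\Psi$. Repeat until $b\le\beta$ or $\Psi\ge\hat\sigma^{0.4}$, making at most $n\hat\sigma^{-0.7}$ draws.
2. For $\lambda=B,(1-\gamma)B,(1-\gamma)^2B,\dots$ down to $1/10$, scan $V$ and add every $v$ that fits and has $f(v\mid S)\ge\lambda c(v)$.

The running time is $O(n\hat\sigma^{-0.8}\log(nB))$.

**Lemma 15.** *Let $\sigma\le\hat\sigma\le1.02\sigma$, and suppose that the items of charge at most $q$ have total charge at least $1/20$. Then w.h.p. Algorithm 2 returns a set with $L\ge1+0.46\sigma-q$.*

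*Proof.* By (4), the increases of $\Psi$ offered by the items sum to at least $(1/2-o(1))\sigma-0.47\hat\sigma\ge0.01\sigma$. This remains true when each increase is capped at $\hat\sigma^{0.4}$. So a stopping condition of the first phase is met after $O(n\sigma^{-0.6})$ draws in expectation, and w.h.p. before the draws run out.

We may assume that the output has $L<1+\sigma$, so $r>1/3$ throughout. Each element added in the second phase has at least $1-\gamma$ times the largest density among the elements that fit. The phase does not end while one of these has density at least $1/6$. While $b\ge\sqrt\sigma$ all items fit, so $L$ grows by at least $1-\gamma$ per unit of cost. If the first phase reached $\Psi\ge\hat\sigma^{0.4}$, the output would have $L\ge1+\hat\sigma^{0.4}-\gamma-\sqrt\sigma>1+\sigma$. Hence the second phase starts with $b=b_0\in[\beta/2,\beta]$ and $L-c(S)\ge(0.47-o(1))\sigma$.

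As in [3], we bound the items that stop fitting through the density at an earlier moment. Let $\lambda_1$ be the threshold when $b$ drops below $\sqrt\sigma$. By then the second phase has gained at least $\lambda_1(b_0-\sqrt\sigma)$, while its total gain is at most $(e^{b_0}-e^{-\sigma})/e$. Thus $\lambda_1\le(1+O(\beta))/e$. From that moment on, every item has density at most $\lambda_1/(1-\gamma)$, and so $y_i\le(1+O(\beta))c_i$.

Let $\mu(b)=\sum_{c_i>b}c_i$. For $q\le b<\sqrt\sigma$, the items with $c_i\le b$ have total charge $1-\mu(b)\ge1/20$ and total share at least $1-(1+O(\beta))\mu(b)$. Therefore $L$ grows at rate at least $1-\gamma-O(\beta\mu(b))$ until $b<q$. Since $\mu$ is non-increasing and $\int\mu=\sigma$, the total loss in this phase is $O(\gamma\beta+\beta\sigma)=o(\sigma)$. ∎

*Proof of Theorem 2.* Let $q$ be the least number such that the items of charge at most $q$ have total charge at least $0.1$. By Markov's inequality, $q\le\sigma/0.9$, and the items with $q\le c_i\le10\sigma$ have total charge at least $0.8$. Call an item **poor** if its singleton value is less than $0.7c_i$, and let $d$ be the total charge of the poor items.

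Suppose that $d\ge0.7$, and run only the second phase. While $f(S)\le0.1$, some item that is not poor has density at least $(0.9-0.7d)/(1-d)>1.36$. So $L-c(S)$ reaches $0.02$. Afterwards only $\gamma+\sqrt\sigma=o(1)$ is lost, and the output has $L\ge1.01$.

Suppose now that $d<0.7$. Then at least $1/(100\sigma)$ items have charge at most $10\sigma$ and singleton value at least $0.7q$. A sample of $O(n\hat\sigma\log n)$ random elements contains such an item $o$ w.h.p. For each sampled element, add it to the solution and run Algorithm 2 on the normalized residual instance. For $o$, this changes $\sigma$ and the other charges by factors of $1+O(\sigma)$. By Lemma 15 we obtain a set with
$$L\ge0.7q+1+0.46\sigma-q-o(\sigma)\ge1+0.1\sigma.$$

We run both procedures for every power $\hat\sigma$ of $1.01$ in $[1/(2n),3\sqrt\eta]$, and repeat everything $O(\log n)$ times. Up to logarithmic factors, this takes time
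$$\max_{\hat\sigma}\ n\hat\sigma\cdot n\hat\sigma^{-0.8}=O(n^2\eta^{0.1}),$$
and only one of those factors depends on $B$. For every target $\tau\le f(OPT)$ it finds a set with $L\ge1+1/(10n)$, except with probability at most $1/n$.

A binary search over $[\Gamma,9\Gamma]$ therefore ends w.h.p. with a successful target $\tau\ge(1-n^{-2})f(OPT)$. The corresponding set has value at least $(1-e^{-1-1/(10n)})\,\tau\ge\alpha f(OPT)$. Returning the better of this set and the output of Search proves the theorem for any $\kappa<\min\{1/2,\kappa'/10\}$. ∎

## Appendix A: Missing Proof of Section 2

*Proof of Lemma 4.* Write $R=R(x)$ and $G(X)=\mathbb Ef(X\mid R)$. We form a collection of candidates of cost at most $1$, estimate $G$ within $\eta^3$ on each, and round the estimates to multiples of $\eta^3$. The menu keeps the cheapest candidate for each rounded value. The empty set and all singletons are candidates, which handles the non-dust items with $\xi_i=O(\eta^3)$.

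For the dust, do the following for every power $\lambda$ of $1+\eta$ in $[\eta,B]$. Start with $A=\varnothing$, and scan the elements $v$ with $\lambda c(v)\le\eta^2$. Estimate
$$\mathbb E\min\{f(v\mid R\cup A),\ \lambda c(v)/\eta\}$$
within $\eta\lambda c(v)$, and add $v$ to $A$ if the estimate is at least $(1-\eta)\lambda c(v)$. Every prefix of $A$ of cost at most $1$ is a candidate. By Hoeffding's inequality, $\mathrm{poly}(1/\eta)\log(nB)$ fresh samples suffice for each estimate. This gives the stated time and failure probability.

Let $d$ be the total charge of the dust, and $w$ its total weight at $x$. We need a candidate of cost at most $\eta d$ with $G\ge\eta w-O(\eta^2)$. If $w\le5\eta$, the empty set works. Otherwise, consider a $\lambda$ with $w-4\eta\le\lambda d\le w-3\eta$.

We claim that a dust element $o$, whose weight at the empty state is $v_o\le\eta^2$, has weight at most $\lambda c(o)+\eta v_o$ once the final set $A$ is appended to $x$. This is clear if $o$ was added or was not scanned. If it was rejected, then the displayed expectation was below $\lambda c(o)$. For each outcome of $R$, the weight of $o$ is at most $v_o$ and at most $f(o\mid R\cup A)$. So the displayed minimum is at least this weight times $\min\{1,\lambda c(o)/(\eta v_o)\}$, and the claim follows.

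Summing the claim, the total weight of the dust has dropped from $w$ to at most $\lambda d+\eta\le w-2\eta$. By (1), $G(A)\ge2\eta$.

Let $A'$ be the longest prefix of $A$ of cost at most $\eta d$. If $A'=A$, we are done. Otherwise $\lambda c(A')\ge\lambda\eta d-\eta^2$. Each added element contributes at least $(1-2\eta)\lambda c(v)$, so $G(A')\ge\eta w-O(\eta^2)$. The $1/\eta$ dust items therefore have $\xi_i=O(\eta^2)$, and $\sum_i\xi_i=O(\eta)$. ∎
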